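\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\we}{\wedge}
\renewcommand{\d}{{\rm d}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\newcommand{\W}{\mathcal W}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\sat}{{\rm sat}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Cyclic subspaces]{Cyclic subspaces of one-forms and critical loci of master functions}
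\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{arrangement of hyperplanes, master function, critical locus, resonance variety, singular subspace}
\subjclass[2020]{Primary 32S22, Secondary 52C35, 55N25}

\begin{abstract}
Let $A$ be the Orlik--Solomon algebra of an arrangement in $\C^\ell$. Let $D\subseteq A^1$ be a subspace in which all products of $p+1$ forms vanish, but not all products of $p$ forms. For rational $D$, Cohen, Denham, Falk and Varchenko showed that the critical locus of a master function $\Phi$ with $\d\log\Phi\in D$ either has codimension at most $p$ or lies in a fixed proper subvariety, in which case it may be empty. We prove, for arbitrary $D$, that the general $\Phi$ has critical points off the degeneracy locus of $D$ if and only if every hyperplane of $D$ contains $p$ forms with nonzero product. These points then form a smooth variety of codimension exactly $p$, made of components of level sets of $p$ rational master functions, and its Betti numbers are lower bounds for the cohomology of $(A,\d\log\Phi)$. Conversely, outside a fixed proper subvariety, every component of every critical locus comes from one of finitely many such subspaces.

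Vanishing products cannot be replaced by resonance in this theorem. For all $2\le p<\ell$ we construct an irreducible component of a degree $p$ resonance variety whose general master function has no critical points.
\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be an arrangement of $n$ hyperplanes $H_i=\{f_i=0\}$ in $\C^\ell$, and let $U$ be its complement. We assume that the $\d f_i$ span the dual of $\C^\ell$. A vector of weights $\la\in\C^n$ gives a multi-valued \emph{master function} and a one-form on $U$,
\[
\Phi=\prod_{i=1}^n f_i^{\la_i},\qquad \omega=\d\log\Phi=\sum_{i=1}^n\la_i\,\d\log f_i .
\]
The critical locus $\crit(\Phi)$ is the set $V(\omega)\subseteq U$ of zeros of $\omega$. The forms $\d\log f_i$ generate the Orlik--Solomon algebra $A=A(\A)$, on which multiplication by $\omega$ is a differential. The \emph{resonance varieties} of $\A$ are
\[
\R^p_k(\A)=\{\omega\in A^1\mid \dim H^p(A,\omega)\ge k\},\qquad \R^p(\A)=\R^p_1(\A).
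\]

For general weights the critical locus consists of $|\chi(U)|$ points \cite{Var95,OT95}. Examples from the Bethe Ansatz \cite{SV03,CV03} suggest that, for special weights, resonance in degree $p$ should be accompanied by a critical locus of codimension $p$. Theorems of this kind are known when zeros outside $U$ are admitted. Cohen, Denham, Falk and Varchenko \cite{CDFV11} prove one for an extension of the critical locus across the hyperplanes, under freeness or tameness hypotheses; see also \cite{DS12}. Dimca \cite{Dim10} and Budur, Wang and Yoon \cite{BWY16} work on normal crossings compactifications. These results do not produce critical points in $U$.

The critical locus in $U$ itself is the subject of \cite{CDFV12}. The \emph{rank} of a subspace $D\subseteq A^1$ is the largest $p$ such that some $p$ elements of $D$ have nonzero product. One calls $D$ \emph{singular} if $p<\dim D$, and \emph{rational} if it is spanned by forms with integer weights. The main result of \cite{CDFV12} (Theorem 3.5 and Corollaries 3.6, 3.7) is an alternative for a rational singular subspace $D$ of rank $p$. If $\d\log\Phi\in D$, then $\crit(\Phi)$ has codimension at most $p$, or else it lies in a certain proper subvariety of $U$. Off that subvariety it is a union of common level sets of rational master functions. The alternative allows $\crit(\Phi)$ to be empty. Nonemptiness is proved there under additional hypotheses on the syzygies among the master functions, such as linearity, or smoothness and transversality. For $p=1$ the theory of multinets \cite{LY00,FY07} gives a complete answer. The inclusion $D\subseteq\R^p(\A)$ is stated for $p$-generic arrangements. Denham \cite{Den16} has since studied singular subspaces from the matroid side.

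In this paper we give a necessary and sufficient condition, for every $p$ and without assuming rationality. Call $D$ \emph{cyclic} if each of its hyperplanes has the same rank $p$ as $D$. This condition can be read off from the flags of $\A$. Let $S_D\subsetneq U$ be the set of points where the values of the forms in $D$ span fewer than $p$ dimensions. Theorem~\ref{thm:main} says that a general $\omega\in D$ has a zero outside $S_D$ if and only if $D$ is cyclic. In that case $M=V(\omega)-S_D$ is smooth of pure codimension $p$, its components are connected components of common level sets of $p$ rational master functions, and
\[
\dim H^{p+m}(A,\omega)\ \ge\ b_m(M)\qquad\text{for all } m\ge0 .
\]
In particular $D\subseteq\R^p(\A)$, with no genericity assumption on $\A$. An arbitrary singular subspace has a largest cyclic subspace, which contains all of its members having a zero outside $S_D$. There is also a converse, Theorem~\ref{thm:converse}. Outside a proper subvariety depending only on $\A$, each codimension $p$ component of the critical locus of any master function comes from one of finitely many rational cyclic subspaces of rank $p$. We do not determine the codimension of the components inside these exceptional subvarieties.

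The natural strengthening would dispense with vanishing products: a general element of any irreducible component of $\R^p(\A)$ should have a critical locus of codimension at most $p$ in $U$. This is true for $p=1$ and for $p=\ell$. We show that it is false for every $p$ with $2\le p<\ell$ (Corollary~\ref{cor:range}). The basic example consists of twenty planes in $\C^3$. Its second resonance variety has a component spanned by a nowhere vanishing form. In a second example the component is a rational singular subspace of rank $p=3$, and its general member has all weights nonzero.

Some of the ingredients have well-known relatives. Proposition~\ref{prop:dominant} is closely related to the work of Ax \cite{Ax71} on dependent logarithmic differentials, to Catanese's generalized Castelnuovo--de Franchis theorem \cite{Cat91}, and to Weissauer's theorem \cite{Wei11} on degenerate Gauss maps in abelian varieties. The finiteness in Lemma~\ref{lem:finite} is in the spirit of \cite{BMZ07}. We give direct proofs of both. The use of the Koszul complex of a one-form on a compactification follows \cite{GL87,Dim10}.

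Section~\ref{sec:prelim} introduces cyclic subspaces and gives the combinatorial test for them. Section~\ref{sec:main} contains the main theorem and its converse. The two counterexamples occupy Section~\ref{sec:examples}.

\section{Resonance, ranks, and zeros of one-forms}\label{sec:prelim}

A property holds for a \emph{general} point of an irreducible variety if it holds on a nonempty Zariski-open subset. A \emph{rational master function} is one with integer weights. We use \cite{OT92} for the presentation of $A$, for Brieskorn's decomposition, and for the deletion--restriction sequence.

\subsection{Resonance varieties}
We need two known facts. First, let $X$ be a smooth projective compactification of $U$ whose boundary $E$ is a simple normal crossings divisor. Then
\begin{equation}\label{eq:esv}
H^0(X,\Omega^j_X(\log E))=A^j,\qquad H^i(X,\Omega^j_X(\log E))=0\quad\text{for } i>0,
\end{equation}
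by theorems of Brieskorn and Deligne; see \cite{ESV92}. Hence $H^\cdot(A,\omega)$ is the hypercohomology of the complex $(\Omega^\cdot_X(\log E),\omega\we-)$. Second, each $\R^p_k(\A)$ is a finite union of linear subspaces \cite[Corollary 3.8]{CO00}.

\begin{lemma}\label{lem:deform}
Let $W\subseteq\R^p_k(\A)$ be a linear subspace, and let $\omega,\mu\in W$. Then multiplication by $\mu$, as a map $H^p(A,\omega)\to H^{p+1}(A,\omega)$, has a kernel of dimension at least $k$.
\end{lemma}

\begin{proof}
The $\C[\epsilon]$-module $N=H^p(A\otimes\C[\epsilon],\omega+\epsilon\mu)$ has rank at least $k$. So $N/\epsilon N$ has dimension at least $k$, and it embeds in $H^p(A,\omega)$. A cocycle $\psi_0+\epsilon\psi_1+\cdots$ satisfies $\mu\we\psi_0=-\omega\we\psi_1$, so $\mu$ annihilates the image.
\end{proof}

\subsection{Cyclic subspaces}
Let $D\subseteq A^1$ be a subspace of rank $p$, and put $\nu(D)=\dim D-p$. For $x\in U$ let $D_x=\{\omega\in D\mid\omega(x)=0\}$. Since $A$ is an algebra of differential forms, $\nu(D)$ is the minimum of $\dim D_x$. The \emph{degeneracy locus}
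\[
S_D=\{x\in U\mid \dim D_x>\nu(D)\}
\]
is a proper closed subset of $U$. For rational $D$ it is the singular locus of the map $\Phi_\Lambda$ of \cite{CDFV12}, and so lies in the exceptional set $S_\Lambda$ used there. Over $U-S_D$ the forms in $D$ span a subbundle of rank $p$ of the cotangent bundle, and
\[
\Sigma_D=\{(x,\omega)\in(U-S_D)\times D\mid\omega(x)=0\}
\]
is a vector bundle of rank $\nu(D)$. For $D=A^1$ this is the variety of critical points of \cite{OT95}.

\begin{definition}
The \emph{core} $D^\circ$ of $D$ is the span of the spaces $D_x$ for $x\in U-S_D$. The \emph{saturation} $D^\sat$ consists of all $\mu\in A^1$ that annihilate every product of $p$ elements of $D$. We call $D$ \emph{saturated} if $D=D^\sat$.
\end{definition}

By continuity, $D^\circ$ is already spanned by the $D_x$ with $x$ in any nonempty open subset of $U-S_D$. Hence $D'\subseteq D$ implies $(D')^\circ\subseteq D^\circ$. The elements of $D^\sat$ are the forms in $A^1$ that are sections of the subbundle spanned by $D$. Thus $D^\sat$ is the largest subspace of rank $p$ containing $D$.

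\begin{lemma}\label{lem:core}
Let $D\subseteq A^1$ have rank $p$.
\begin{enumerate}
\item A subspace $D'\subseteq D$ satisfies $\nu(D')=\nu(D)$ if and only if $D'\supseteq D^\circ$.
\item $D$ is cyclic if and only if $D=D^\circ$. In that case $D^\sat$ is cyclic too.
\item $D^\circ$ is the largest cyclic subspace of $D$, and $S_{D^\circ}\subseteq S_D$.
\item If $\omega\in D-D^\circ$, then $V(\omega)\subseteq S_D$, and every product of $p$ elements of $D$ lies in $\omega\we A^{p-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from the equality $D'_x=D'\cap D_x$ at a general point $x$. In particular, a hyperplane of $D$ has rank $p-1$ if it contains $D^\circ$, and rank $p$ otherwise. This gives the first part of (2). If $D$ is cyclic, the core of $D^\sat$ contains $D$. It then has the same rank and the same $\nu$ as $D^\sat$, so it equals $D^\sat$.

For $x\notin S_D$ we have $(D^\circ)_x=D_x$. Hence $S_{D^\circ}\subseteq S_D$ and $D^\circ$ is cyclic. Any cyclic $D'\subseteq D$ satisfies $D'=(D')^\circ\subseteq D^\circ$. This proves (3).

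The first claim in (4) is the definition of $D^\circ$. For the second, write $D=D'\oplus\C\omega$ with $D'\supseteq D^\circ$. Products of $p$ elements of $D'$ vanish, so products of $p$ elements of $D$ are multiples of $\omega$.
\end{proof}

\subsection{The rank condition}
Add the hyperplane at infinity $H_0$, with weight $\la_0=-\sum_{i\ge1}\la_i$. A \emph{flag} is a chain $\F=(L_1\supset\dots\supset L_\ell)$ of intersections of hyperplanes in $\P^\ell$ with $\codim L_j=j$. Let $D_\F$ be the space of forms in $D$ whose weights satisfy
\[
\sum_{H_i\supseteq L_j}\la_i=0\qquad\text{for } 1\le j\le\ell .
\]
The first assertion below is, for rational $D$, a form of \cite[Theorem 5.4]{CDFV12}. The second computes the core.

\begin{proposition}
The number $\nu(D)$ is the minimum of $\dim D_\F$ over all flags. The core $D^\circ$ is the span of those $D_\F$ that attain the minimum.
\end{proposition}

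\begin{proof}
Let $X$ be obtained from $\P^\ell$ by blowing up all intersections in order of increasing dimension \cite{DP95}. Its closed boundary strata are smooth rational varieties, and those of dimension zero correspond to flags. The space $D_\F$ consists of the forms in $D$ that vanish at the point $\F$, as sections of $\Omega^1_X(\log E)$. By semicontinuity, $\dim D_\F\ge\nu(D)$.

Now multiply a nonzero product of $\rank D$ elements of $D$ by further one-forms, to get a nonzero element of $A^\ell$. A smooth projective rational variety of positive dimension has no holomorphic form of top degree. So a nonzero logarithmic form of top degree on such a stratum has a nonzero residue on a smaller stratum. By induction our form is nonzero at some point $\F$, and there $\dim D_\F=\nu(D)$.

Finally, let $D'$ be a hyperplane of $D$. By the first assertion, $\nu(D')=\nu(D)$ exactly when $D'$ contains every $D_\F$ of dimension $\nu(D)$. Comparison with Lemma~\ref{lem:core}(1) finishes the proof.
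\end{proof}

\subsection{Forms vanishing along a critical component}
For an irreducible closed subvariety $Z\subseteq U$, let $W_Z\subseteq A^1$ be the space of forms whose pullback to the smooth part of $Z$ is zero. Let $\W$ be the set of all $W_Z$, where $Z$ runs through the irreducible components of all the sets $V(\omega)$, $\omega\in A^1$. If $Z$ is a component of $V(\omega)$, then $\omega\in W_Z$.

\begin{lemma}\label{lem:finite}
The set $\W$ is finite, and its members are rational.
\end{lemma}

\begin{proof}
If $Z$ is a point then $W_Z=A^1$, so assume $\dim Z>0$. Let $\tilde Z$ be the normalization of the closure of $Z$ in $\P^\ell$. We claim that $W_Z$ is defined by the equations
\begin{equation}\label{eq:res}
\sum_{i=1}^n\la_i\ord_\Gamma(f_i)=0,\qquad \Gamma\text{ a prime divisor of }\tilde Z .
\end{equation}
They hold on $W_Z$, since the left side is a residue. Conversely, their solution space is spanned by integer vectors. An integer solution gives a rational function on $\tilde Z$ with no zeros or poles, which is constant. This proves the claim, and with it the rationality of $W_Z$.

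The set $V(\omega)$ is cut out in $U$ by $\ell$ polynomials of degree less than $n$. By B\'ezout's inequality each of its components $Z$ has degree at most $n^\ell$. The multiplicities of a hyperplane section of $\tilde Z$ are at most this degree, so $|\ord_\Gamma(f_i)|\le n^\ell$. Thus only finitely many systems \eqref{eq:res} occur.
\end{proof}

\section{Critical loci of singular subspaces}\label{sec:main}

\subsection{Existence of critical points}
Write $\hat D$ for the smallest rational subspace of $A^1$ containing $D$.

\begin{proposition}\label{prop:dominant}
If $D$ is cyclic of rank $p$, then $\hat D$ has rank $p$, and the projection $\Sigma_D\to D$ is dominant.
\end{proposition}

\begin{proof}
Let $C$ be the closure of the image of $\Sigma_D$. It is irreducible, and it spans $D^\circ=D$. The fiber over $\omega$ is $V(\omega)-S_D$, and $\dim\Sigma_D=\ell+\nu(D)$. Take a general point $(x,\omega)\in\Sigma_D$. Then $x\notin S_{\hat D}$, and $V(\omega)$ is smooth at $x$, of codimension
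\[
e=\dim C-\nu(D)\le p .
\]
Let $Z$ be the component of $V(\omega)$ through $x$. As $\W$ is finite and $\omega$ is general in $C$, the relation $\omega\in W_Z$ forces $C\subseteq W_Z$. Since $W_Z$ is rational, $\hat D\subseteq W_Z$. So the values at $x$ of the forms in $\hat D$ annihilate $T_xZ$, and
\[
p\le\rank\hat D\le e\le p .
\]
Therefore $\rank\hat D=p$ and $\dim C=\dim D$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $D\subseteq A^1$ be any subspace of rank $p$. The following are equivalent.
\begin{enumerate}
\item[(a)] $D$ is cyclic.
\item[(b)] A general $\omega\in D$ has a zero in $U-S_D$.
\item[(c)] For general $\omega\in D$, some product of $p$ elements of $D$ has nonzero class in $H^p(A,\omega)$.
\end{enumerate}
Suppose these conditions hold. Then there are rational master functions $F_1,\dots,F_p$ such that, for general $\omega=\d\log\Phi\in D$, the set $M=\crit(\Phi)-S_D$ has the following properties.
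\begin{enumerate}
\item $M$ is nonempty, closed in $U$, and of pure codimension $p$. The zero scheme of $\omega$ is smooth along $M$.
\item The $F_j$ are constant on every component of $\crit(\Phi)$. Each component of $M$ is a connected component of a common level set of $F_1,\dots,F_p$.
\item $\dim H^{p+m}(A,\omega)\ge b_m(M)$ for all $m\ge0$. In particular $M$ has at most $\dim H^p(A,\omega)$ components, and $D\subseteq\R^p(\A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:dominant} shows that (a) implies (b). If $\omega(x)=0$ and $x\notin S_D$, some product of $p$ elements of $D$ is nonzero at $x$. It is a cocycle for $\omega$, while all coboundaries vanish at $x$. So (b) implies (c). Lemma~\ref{lem:core}(4) shows that (c) implies (a).

Now assume that $D$ is cyclic. Choose rational master functions $F_1,\dots,F_q$ whose logarithmic derivatives form a basis of $\hat D$. By Proposition~\ref{prop:dominant}, the image of $f=(F_1,\dots,F_q)\colon U\to(\C^*)^q$ has dimension $p$. Let $Y$ be its closure in $\P^q$, and number the functions so that $F_1,\dots,F_p$ are algebraically independent. Every $\omega\in D$ is $f^*\tau$ for a unique invariant one-form $\tau$ on $(\C^*)^q$.

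Choose $(X,E)$ as in \eqref{eq:esv} so that $f$ extends to a morphism $\bar f\colon X\to Y$. There is a smooth dense open subset $Y'\subseteq Y\cap(\C^*)^q$ such that:
\begin{itemize}
\item $X$ and all intersections of components of $E$ are smooth over $Y'$;
\item the first $p$ coordinates are local coordinates at every point of $Y'$;
\item the forms $\tau$ coming from $D$ span every cotangent space of $Y'$.
\end{itemize}
Put $X'=\bar f^{-1}(Y')$ and $U'=U\cap X'$. Then $U'\subseteq U-S_D$, the map $U'\to Y'$ is smooth and surjective, and $\bar f^*\Omega^1_{Y'}$ is a subbundle of $\Omega^1_{X'}(\log E)$.

Let $\omega\in D$ be general. The scheme $M$ is a general fiber of the dominant map $\Sigma_D\to D$. So it is nonempty and smooth, of pure codimension $p$ in $U$. The part of $\Sigma_D$ over the complement of $U'$ has smaller dimension than $\Sigma_D$, so $M\cap U'$ is dense in $M$. Now $M\cap U'$ is the preimage of the zero scheme of $\tau$ on $Y'$. It follows that $\tau$ has finitely many zeros on $Y'$, all nondegenerate. Thus $M\cap U'$ is a finite union of fibers of $f$. It is therefore closed in $U$, and equal to $M$. This proves (1).

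A point of $Y'$ is isolated in its level set for the first $p$ coordinates on $Y$. This gives the second claim in (2). For the first, note that a general $\omega\in D$ lies in a member of $\W$ only if $D$ does. Hence $\hat D\subseteq W_Z$ for every component $Z$ of $V(\omega)$.

For (3), consider the complex $K=(\Omega^\cdot_X(\log E),\omega\we-)$. It is exact away from the zero set of $\omega$ as a section of $\Omega^1_X(\log E)$. The part of this zero set in $X'$ is the union of the fibers of $\bar f$ over the zeros of $\tau$, so it is closed in $X$. By the Mayer--Vietoris sequence, $\mathbb H^\cdot(X',K)$ is a direct summand of $\mathbb H^\cdot(X,K)=H^\cdot(A,\omega)$.

Filter $K|_{X'}$ by the subcomplexes $\bar f^*\Omega^a_{Y'}\we K$. Multiplication by $\omega$ raises $a$, so the graded pieces have zero differential. The spectral sequence for $R\bar f_*K$ begins with
\[
E_1^{a,m}=\Omega^a_{Y'}\otimes\bigoplus_{i+j=m}R^i\bar f_*\Omega^j_{X'/Y'}(\log E).
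\]
We may assume that $Y'$ was chosen so small that these direct images are locally free and commute with base change. By \cite[Corollaire 3.2.13]{Del71}, the rank of the direct sum is the $m$th Betti number of a fiber of $f$ over $Y'$. The differential $d_1$ is the sum of multiplication by $\tau$, which preserves $j$, and a connecting homomorphism, which lowers $j$ by one. So each row is a successive extension of Koszul complexes of $\tau$ tensored with locally free sheaves. Since the zeros of $\tau$ are nondegenerate, $E_2^{a,m}=0$ for $a\ne p$, and $E_2^{p,m}$ is a sheaf of finite length $b_m(M)$. Hence $\dim\mathbb H^{p+m}(X',K)=b_m(M)$. The inclusion $D\subseteq\R^p(\A)$ follows because $\R^p(\A)$ is closed.
\end{proof}

Recall that $\A$ is \emph{$p$-generic} if any $p+1$ of the hyperplanes $H_0,\dots,H_n$ are independent. Then $\bigwedge^pA^1\to A^p$ is injective.

\begin{corollary}
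Let $D$ be a singular subspace of rank $p$. Its core is nonzero, of rank $p-\dim(D/D^\circ)$. Conclusions {\rm(1)--(3)} of Theorem~\ref{thm:main} hold for $D^\circ$, and the forms in $D-D^\circ$ have no zeros outside $S_D$. If $\A$ is $p$-generic, then $D^\circ=D$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:core}. For the last claim, a hyperplane of $D$ contains $p$ linearly independent forms, and their product is nonzero.
\end{proof}

For $p=1$ the next statement recovers part of the description of $\R^1(\A)$ in \cite{LY00}.

\begin{corollary}\label{cor:component}
A saturated cyclic subspace $D$ of rank $p$ is rational. It is an irreducible component of $\R^p_k(\A)$, where $k\ge1$ is the dimension of $H^p(A,\omega)$ for general $\omega\in D$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:dominant} gives $\hat D\subseteq D^\sat=D$. Let $W\supseteq D$ be a component of $\R^p_k(\A)$. Take $\mu\in W$ and a product $\psi$ of $p$ elements of $D$. For general $\omega\in D$, Lemma~\ref{lem:deform} shows that $\mu$ annihilates all of $H^p(A,\omega)$. So $\mu\we\psi$ is a multiple of $\omega$, and vanishes on $V(\omega)$. These sets $V(\omega)$ cover a dense subset of $U$, by Proposition~\ref{prop:dominant}. Hence $\mu\we\psi=0$, and $\mu\in D^\sat=D$.
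\end{proof}

\subsection{The converse}
Let $S=\bigcup_{W\in\W}S_W$. By Lemma~\ref{lem:finite} this is a proper closed subset of $U$, and it depends only on $\A$.

\begin{theorem}\label{thm:converse}
Let $\omega=\d\log\Phi\in A^1$ be arbitrary. Let $Z$ be a component of $\crit(\Phi)$ of codimension $p$, not contained in $S$. Then $W_Z$ is a saturated cyclic subspace of rank $p$ containing $\omega$. In particular $\omega\in\R^p(\A)$, and $Z$ is an irreducible component of a common level set of $p$ rational master functions.

Every saturated cyclic subspace arises in this way, so there are finitely many of them.
\end{theorem}

\begin{proof}
Put $W=W_Z$ and take a general point $x\in Z$. The forms in $W$ annihilate $T_xZ$, and $x\notin S_W$, so $\rank W\le p$. We also have $\omega\in W_x\subseteq W^\circ$ and $x\notin S_{W^\circ}$. Near $x$, then, $\omega$ is a section of a bundle whose rank is that of $W^\circ$, and so $p\le\rank W^\circ$. Thus $W$ and $W^\circ$ both have rank $p$, and they coincide by Lemma~\ref{lem:core}(1).

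At each point of $Z-S$, the value of a form in $W^\sat$ lies in the span of the values of $W$. So such a form pulls back to zero on $Z$, and $W$ is saturated. Next choose $p$ forms in $W$ with integer weights that are independent at $x$. The common level set of their master functions through $x$ contains $Z$, and is smooth of codimension $p$ at $x$. So $Z$ is one of its components.

Finally, let $D$ be saturated and cyclic of rank $p$. Choose $(x,\omega)$ and $Z$ as in the proof of Proposition~\ref{prop:dominant}, with $x\notin S$. Then $Z$ has codimension $p$ and $D\subseteq W_Z$. Both spaces have rank $p$, so $D=W_Z$.
\end{proof}

A cocycle is \emph{decomposable} if it is a product of elements of $A^1$. The existence of such a cocycle is the hypothesis from which \cite{CDFV12} starts. For nontrivial cocycles it has an exact geometric counterpart.

\begin{corollary}
For $0\le p\le\ell$, the following subsets of $A^1$ have the same closure:
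\begin{enumerate}
\item the forms $\omega$ having a decomposable $p$-cocycle that is nonzero in $H^p(A,\omega)$;
\item the forms $\omega$ such that $V(\omega)$ has a component of codimension at most $p$ not contained in $S$.
\end{enumerate}
This closure is the union of the saturated cyclic subspaces of rank at most $p$, a finite union of rational subspaces.
\end{corollary}

\begin{proof}
The set (2) lies in the union by Theorem~\ref{thm:converse}. If $\eta_1\we\dots\we\eta_p$ is a cocycle as in (1), then the span $D$ of $\omega,\eta_1,\dots,\eta_p$ has rank $p$, and $\omega\in D^\circ$ by Lemma~\ref{lem:core}(4). So the set (1) lies in the union as well.

Conversely, let $D$ be cyclic of rank $p'\le p$, and let $(x,\omega)\in\Sigma_D$ be general. Then $\omega$ is general in $D$, and it belongs to (2). Take $p'$ forms in $D$ and $p-p'$ further forms in $A^1$, all independent at $x$. Their product is a cocycle that does not vanish at $x$, so $\omega$ belongs to (1).
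\end{proof}

\subsection{Examples}

\begin{example}
Let $U=(\C-\{0,1\})\times\C^*$ and $D=A^1$. This is a rational singular subspace of rank two. Its core consists of the forms pulled back from the first factor, and its other members have no zeros. So some condition on $D$ is needed for nonemptiness.
\end{example}

\begin{example}
Consider the nine hyperplanes $x_i=y_j$, $1\le i,j\le3$, in $\C^6$ modulo translations. Let $D$ consist of the forms whose weight matrix $(\la_{ij})$ has zero row and column sums. Such subspaces are studied for general graphs in \cite{BBFSZ25}. A basis of $D$ is given by the four cross-ratios
\[
c_{ij}=\frac{(x_i-y_j)(x_3-y_3)}{(x_i-y_3)(x_3-y_j)},\qquad 1\le i,j\le 2 .
\]
They parametrize the singular quadric $(1-c_{11})(1-c_{22})=(1-c_{12})(1-c_{21})$, so $D$ has rank three. The core is nonzero and stable under $S_3\times S_3$, which acts irreducibly on $D$. Hence $D$ is cyclic. Its general master function has critical components of codimension three, and $D\subseteq\R^3(\A)$, although $\A$ is not $3$-generic.
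\end{example}

\section{Resonance without critical points}\label{sec:examples}

Special resonant forms can have no zeros in $U$, already for the braid arrangement \cite[Example 2.6]{CDFV12}. Those forms acquire critical curves when they are moved within the resonance variety. We now construct examples in which no such deformation exists.

\subsection{Parallel classes of planes}
Suppose that $\A$ is an arrangement in $\C^3$ in which any three pairwise nonparallel planes meet in a single point. Let $T$ be the exterior algebra on generators $e_H$, $H\in\A$, modulo the products $e_He_{H'}$ with $H$ parallel to $H'$. Then $A=T/I$, where $I$ vanishes in degrees at most two. The space $I^3$ is spanned by the elements $\partial e_C$, where $C$ is a set of four planes with a common point. Here $e_C$ is the product of the generators indexed by $C$, and $\partial$ is the derivation of the exterior algebra with $\partial e_H=1$.

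\begin{lemma}\label{lem:parallel}
Suppose that $\omega$ has nonzero weights in at least four parallel classes. Then $H^0(A,\omega)=H^1(A,\omega)=0$, and multiplication by $\omega$ in $T$ induces an isomorphism
\[
H^2(A,\omega)\cong\{R\in I^3\mid \omega R=0\text{ in }T\}.
\]
\end{lemma}

\begin{proof}
The complex $(T,\omega)$ is a tensor product of two-term complexes, one for each parallel class. At least four of them have cohomology only in degree one. So $(T,\omega)$ is exact in degrees at most three. Now use the long exact sequence of $0\to I\to T\to A\to0$.
\end{proof}

Suppose that $C$ consists of all the planes through some point, and $|C|=4$. For $\mu\in A^1$, write $\mu(C)$ for the sum of the weights of $\mu$ on $C$. If $\partial e_C$ occurs in $R\in I^3$ with coefficient $c$, then
\begin{equation}\label{eq:coefficient}
\text{the coefficient of $e_C$ in $\mu R$ is }\ c\,\mu(C).
\end{equation}

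\subsection{An arrangement of twenty planes}
Let $(x,y,z)$ be coordinates on $\C^3$, and let $\zeta=\exp(2\pi\sqrt{-1}/7)$. Put
\[
s=z+1,\qquad t=z-1,\qquad r=xy,\qquad u_i=\zeta^ix+\zeta^{-i}y\quad(i\in\Z/7),
\]
\[
P=\prod_{i}(s-u_i),\qquad Q=\prod_i(t-u_i).
\]
Let $\A_0$ be the arrangement of fourteen planes $PQ=0$. Let $\A$ be obtained from it by adding the six planes
\[
z=\pm z_{jk},\qquad z_{jk}=\cot(j\pi/7)\cot(k\pi/7),\qquad 1\le j<k\le3 .
\]
The numbers $z_{jk}$ are approximately $1.656$, $0.474$ and $0.182$. So these planes are distinct, and $st\ne0$ on each of them. No three of the eight points $(0,0)$ and $(\zeta^i,\zeta^{-i})$ are collinear, so Lemma~\ref{lem:parallel} applies to $\A_0$ and to $\A$.

\begin{theorem}\label{thm:twenty}
Let $\Phi=P/Q$ and $\omega=\d\log\Phi$. The line $\C\omega$ is an irreducible component of $\R^2(\A)$, and $\Phi$ has no critical points in the complement of $\A$.
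\end{theorem}

The proof rests on the classical factorization of a difference of Dickson polynomials; compare \cite{DLS61}. The polynomial
\[
\Delta(s,r)=s^7-7s^5r+14s^3r^2-7sr^3
\]
satisfies $\Delta(\xi+\eta,\xi\eta)=\xi^7+\eta^7$. Hence
\[
P=\Delta(s,r)-x^7-y^7,\qquad Q=\Delta(t,r)-x^7-y^7 .
\]
The difference $P-Q$ is a cubic in $r$ with leading coefficient $-14$. If $\xi+\eta=s$ and $\zeta^k\xi+\zeta^{-k}\eta=t$, then $r=\xi\eta$ is a root of it. Solving for $\xi$ and $\eta$ with $k=1,2,3$, we get
\begin{equation}\label{eq:factor}
P-Q=-14\,h_1h_2h_3,\qquad h_k=r-\rho_k(z),
\end{equation}
where
\[
\rho_k(z)=\frac{z^2}{4\cos^2(k\pi/7)}+\frac1{4\sin^2(k\pi/7)} .
\]
For $j\ne k$, the difference $\rho_j-\rho_k$ is a nonzero constant multiple of $z^2-z_{jk}^2$.

\begin{lemma}\label{lem:nocrit}
Every critical point of $\Phi$ in the complement of $\A_0$ lies on one of the planes $z=\pm z_{jk}$.
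\end{lemma}

\begin{proof}
As a function of four independent variables $x,y,s,t$, the function $\Phi$ is homogeneous of degree zero. Our $\C^3$ is the slice $s-t=2$, so all four partial derivatives vanish at a critical point. In particular $\partial\Delta/\partial s$ vanishes at $(s,r)$ and at $(t,r)$. Differentiating the defining identity of $\Delta$ gives
\[
(\xi-\eta)\frac{\partial\Delta}{\partial s}(\xi+\eta,\xi\eta)=7(\xi^7-\eta^7).
\]
It follows that $\Delta(s,r)^2=\Delta(t,r)^2=4r^7$.

Suppose that $P\ne Q$ at the point. Then $\Delta(t,r)=-\Delta(s,r)$, so $PQ=(x^7-y^7)^2$. But
\[
0=(x\partial_x-y\partial_y)\Phi=7(P-Q)(x^7-y^7)/Q^2,
\]
which now contradicts $PQ\ne0$. So $P=Q$, and the point is a singular point of the surface $h_1h_2h_3=0$. Each quadric $h_k=0$ is smooth, because $\rho_k(0)\ne0$. Hence two of the $h_k$ vanish at the point, and $z=\pm z_{jk}$.
\end{proof}

Write $A_0=A(\A_0)$ and
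\[
a_i=\d\log(s-u_i),\qquad b_i=\d\log(t-u_i),\qquad\alpha=\sum a_i,\qquad\beta=\sum b_i,
\]
so that $\omega=\alpha-\beta$. Let $G$ be the dihedral group generated by the rotation $\sigma(x,y)=(\zeta x,\zeta^{-1}y)$ and the exchange of $x$ and $y$. It acts on the indices by the maps $i\mapsto m\pm i$, and it fixes $z$, $r$, $P$ and $Q$.

We list the points that lie on at least four planes of $\A_0$. On the axis $x=y=0$ there are two, one on all seven planes of $P$ and one on all seven planes of $Q$. Off the axis, at most two of the $u_i$ take any given value. Moreover, for $j\neq 0$ the equation $u_{m+j}=u_{m-j}$ says that $\zeta^mx=\zeta^{-m}y$, and this determines $m$. So the remaining points lie on exactly four planes, which correspond to the sets
\[
C(m;j,k)=\{a_{m+j},a_{m-j},b_{m-k},b_{m+k}\},\qquad j,k\ne0,\quad j\ne\pm k .
\]
Each of these sets does have a common point, and at that point
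\begin{equation}\label{eq:ratio}
t/s=\cos(2\pi k/7)/\cos(2\pi j/7).
\end{equation}

\begin{lemma}\label{lem:A0}
\begin{enumerate}
\item The forms $\omega\we\d\log h_k$, for $k=1,2,3$, are a basis of $(A_0^2)^G$. Their sum is $\omega\we\beta$.
\item $H^2(A_0,\omega)$ has dimension two, and $G$ acts trivially on it.
\item Let $R\in I^3$ correspond to a nonzero class in $H^2(A_0,\omega)$. Then for some $j,k$ the coefficients of $\partial e_{C(m;j,k)}$ and $\partial e_{C(m;k,j)}$ in $R$ are nonzero for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:factor}, $\Phi-1$ is $h_k$ times a regular function on the complement of $\A_0$. So $\omega\we\d\log h_k$ is regular there. Being a product of logarithmic derivatives, it has at most logarithmic poles along the boundary of a normal crossings compactification. It therefore lies in $A_0^2$, by \eqref{eq:esv}. The three forms are invariant. They are linearly independent because $\Phi$, $r$ and $z$ are algebraically independent. Their sum is $\omega\we\beta$, because $(P-Q)/Q$ is a function of $\Phi$.

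In $A_0^2=T^2$, each monomial $a_ia_{i'}$ or $b_ib_{i'}$ is negated by a reflection in $G$. The monomials $a_ib_l$, $i\ne l$, form three orbits. So $\dim(A_0^2)^G=3$, which proves (1). Since $(A_0^1)^G$ is spanned by $\omega$ and $\beta$, it follows that $H^2(A_0,\omega)^G$ has dimension two.

Now let $R\in I^3$ satisfy $\omega R=0$. Write $R^{i,j}$ for its part of degree $i$ in the $a$'s and $j$ in the $b$'s. The part $R^{3,0}$ comes from the sevenfold point of $P$. In the exterior algebra on the $a_i$ it satisfies $\partial R^{3,0}=0$ and $\alpha R^{3,0}=0$. Applying $\partial$ to the second equation gives $7R^{3,0}=0$. In the same way $R^{0,3}=0$. So $R$ is a combination of the elements $\partial e_{C(m;j,k)}$.

For $j\ne0$ and $k\ne\pm j$, let $c(m;j,k)$ be the coefficient of $a_{m+j}a_{m-j}b_{m+k}$ in $R$. It is zero for $k=0$, and otherwise it is the coefficient of $\partial(a_{m+j}a_{m-j}b_{m-k}b_{m+k})$. Thus $c$ is odd in $j$ and odd in $k$.

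Write $R^{2,1}=\sum_lR_lb_l$, where $R_l$ is a two-form in the $a_i$ with $i\ne l$. The equation $\alpha R^{2,1}=0$ says that $(\alpha-a_l)R_l=0$ for every $l$. So there are scalars $\varphi_l(d)$ with
\[
R_l=\Bigl(\sum_{d\ne0}\varphi_l(d)\,a_{l+d}\Bigr)(\alpha-a_l),
\]
and then $c(m;j,k)=\varphi_{m+k}(j-k)-\varphi_{m+k}(-j-k)$. Taking $k=0$ shows that each $\varphi_l$ is even. Hence
\[
c(m;j,k)=\varphi_{m+k}(j-k)-\varphi_{m+k}(j+k).
\]
From this formula we read off
\[
c(m;j,k)=-c(m;j,-k)=c(m-2k;j,k),\qquad c(m;k,j)=c(m+j-k;j,k)
\]
for $k\neq 0$. Since $2k$ generates $\Z/7$, the coefficient $c(m;j,k)$ is independent of $m$, and it is symmetric in $j$ and $k$. This proves (3). It also gives $c(-m;-j,-k)=c(m;j,k)$. So $R$ is $G$-invariant, which completes the proof of (2).
\end{proof}

\begin{lemma}\label{lem:add}
The map $H^i(A_0,\omega)\to H^i(A,\omega)$ is bijective for $i=2$ and injective for $i=3$.
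\end{lemma}

\begin{proof}
The six added planes $H$ are parallel. Taking residues along them gives an exact sequence of complexes
\[
0\to A_0\to A\to\bigoplus_H A(\A^H)[-1]\to0,
\]
where $\A^H$ is the arrangement of fourteen lines cut out on $H$. So it suffices to show that $H^0$ and $H^1$ of $(A(\A^H),\omega)$ vanish. The first is clear.

Suppose that $\omega\we\eta=0$ with $\eta\in A^1(\A^H)$. Consider a point of $H$ at which the weights of $\omega$ on the incident lines have nonzero sum. By Brieskorn's decomposition, the parts of $\omega$ and $\eta$ supported on those lines have product zero. Applying $\partial$ shows that the part of $\eta$ is a multiple of the part of $\omega$.

On $H$ the ratio $t/s$ is a constant different from $0$ and $1$. The three numbers $\cos(2\pi j/7)$ have sum $-1/2$, so multiplication by $t/s$ does not permute them. Hence there is a $j\neq 0$ for which \eqref{eq:ratio} holds for no $k\ne0$. For every $m$, the lines of $a_{m+j}$ and $a_{m-j}$ then meet at a point lying on exactly two lines of $P$ and at most one line of $Q$. So $\eta$ has equal weights on $a_{m+j}$ and $a_{m-j}$ for all $m$, and therefore on all the $a_i$. The same holds for the $b_i$. Thus $\eta$ is a combination of $\alpha$ and $\beta$. Finally, on $H$,
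\[
\d P\we\d Q=14\,\frac{\partial(h_1h_2h_3)}{\partial r}\,\d r\we\d(x^7+y^7)\ne0 .
\]
So $\alpha\we\beta\ne0$ on $H$, and $\eta\in\C\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twenty}]
By Lemma~\ref{lem:nocrit}, $\Phi$ has no critical points in the complement of $\A$. By Lemmas~\ref{lem:A0} and~\ref{lem:add}, $H^2(A,\omega)$ is nonzero and $G$ acts trivially on it. Let $W$ be a component of $\R^2(\A)$ containing $\omega$. It is a linear subspace, and we must show that $W=\C\omega$.

\emph{Step 1: the elements of $W$ are $G$-invariant.} Let $\mu\in W$. By Lemma~\ref{lem:deform}, $\mu$ annihilates a nonzero class in $H^2(A,\omega)$. Represent this class by $\psi\in A_0^2$. The class is invariant, so $\mu'=\mu-\sigma^*\mu$ annihilates it as well. Now $\mu'\in A^1_0$, so Lemma~\ref{lem:add} gives $\mu'\psi=\omega\chi$ in $A_0$ for some $\chi\in A_0^2$.

In the algebra $T$ of $\A_0$, the elements $R=\omega\psi$ and $R'=\mu'\psi-\omega\chi$ lie in $I^3$, and $\mu'R=-\omega R'$. We have $\omega(C)=0$ for each $C=C(m;j,k)$. So \eqref{eq:coefficient} and Lemma~\ref{lem:A0}(3) provide $j$ and $k$ with
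\[
\mu'(C(m;j,k))=\mu'(C(m;k,j))=0\qquad\text{for all }m .
\]
Expand $\mu'=\sum_{d}\sum_i\zeta^{di}(v_da_i+w_db_i)$. Here $v_0=w_0=0$ by the definition of $\mu'$. For $d\ne0$ the equations above give
\begin{align*}
v_d\cos(2\pi dj/7)+w_d\cos(2\pi dk/7)&=0,\\
v_d\cos(2\pi dk/7)+w_d\cos(2\pi dj/7)&=0 .
\end{align*}
The two cosines have different absolute values, so $v_d=w_d=0$. Thus $\mu'=0$. It follows that $\mu$ lies in $\C\omega\oplus\C\beta\oplus\Theta$, where $\Theta$ is the span of the six forms $\d\log(z\mp z_{jk})$. This space is fixed by $G$.

\emph{Step 2: there is no invariant deformation.} For $\mu\in W$ the complex $(A,\mu)$ is the direct sum of $(A^G,\mu)$ and its $G$-stable complement. The complement has $H^2=0$ at $\mu=\omega$, and hence at a general $\mu\in W$. So $H^2(A^G,\mu)\ne0$ for general $\mu\in W$. After scaling, write
\[
\mu=\omega+e\beta+\theta,\qquad e\in\C,\quad\theta\in\Theta .
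\]
By Lemma~\ref{lem:A0}(1), an element of $(A^2)^G$ has the form
\[
\psi=\omega\we\gamma+\beta\we\phi+\omega\we\phi',\qquad\gamma=\sum_{k=1}^3g_k\,\d\log h_k,\quad \phi,\phi'\in\Theta .
\]
Let $\psi$ represent a nonzero class. By subtracting a multiple of $\mu\we\beta$ we arrange that $g_1+g_2+g_3=0$. By then subtracting $\mu\we\phi'$ we arrange that $\phi'=0$. Put $\delta=\sum_k\d\log h_k$. Since $\omega\we\beta=\omega\we\delta$ and $\theta\we\phi=0$,
\[
0=\mu\we\psi=\omega\we\bigl(\delta\we\phi-(e\delta+\theta)\we\gamma\bigr).
\]
The second factor is a rational two-form in the variables $r$ and $z$. As $\omega\we\d r\we\d z\ne0$, this factor vanishes. Taking its residue along the curve $r=\rho_k(z)$ gives
\begin{equation}\label{eq:final}
\phi+g_k\theta=e\sum_{j\ne k}(g_j-g_k)\,\d\log(z^2-z_{jk}^2),\qquad k=1,2,3 .
\end{equation}
The sum of these three equations is $3\phi=0$. So $\phi=0$, and the $g_k$ are not all zero.

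Suppose that $e\ne0$, and let $\{j,k,l\}=\{1,2,3\}$. If $g_l\ne0$, the $l$th equation \eqref{eq:final} shows that $\theta$ has no pole at $z_{jk}$. The $k$th equation then gives $g_j=g_k$. At least two of the $g_l$ are nonzero, because their sum is zero. Hence all three are equal, and so all are zero, a contradiction. Therefore $e=0$, and \eqref{eq:final} gives $\theta=0$. So $W=\C\omega$.
\end{proof}

\begin{corollary}\label{cor:range}
For all $2\le p<\ell$ there is an arrangement in $\C^\ell$ for which $\R^p$ has an irreducible component whose general member has no zeros in the complement.
\end{corollary}

\begin{proof}
Let $U$ be the complement of the twenty planes. Take the product arrangement with complement
\[
U\times(\C-\{0,1\})^{p-2}\times(\C^*)^{\ell-p-1}.
\]
A nonzero form on $\C-\{0,1\}$ has one-dimensional cohomology, in degree one. A nonzero form on $\C^*$ has none. By the K\"unneth formula, the subspace $W=\C\omega\oplus(\C^2)^{p-2}\oplus0$ lies in $\R^p$. Its general member has no zeros.

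Let $W'\supseteq W$ be a component of $\R^p$. By the K\"unneth formula and Lemma~\ref{lem:parallel}, a general element of $W'$ is zero on the factors $\C^*$, and its first coordinate lies in $\R^2(\A)$. So the projection of $W'$ to the first factor is $\C\omega$, by Theorem~\ref{thm:twenty}. Hence $W'=W$.
\end{proof}

\begin{remark}
The range of $p$ cannot be enlarged. The nonzero components of $\R^1$ are singular subspaces of rank one \cite{LY00}, so they are cyclic. For $p=\ell$, split the cone of the arrangement into irreducible factors. This writes the complement as the product of a torus and of arrangement complements with nonzero Euler characteristic. The forms in $\R^\ell$ are zero on the torus, and a general form that is zero on the torus has critical points \cite{OT95}. Any form with a zero lies in $\R^\ell$, so $\R^\ell$ is exactly this subspace.
\end{remark}

\begin{remark}
Conjecture 2.5 of \cite{CDFV12} predicts that a cocycle $\psi$ for $\omega$ is a coboundary whenever $V(\omega)\subseteq V(\psi)$. Any resonant form without zeros contradicts this. Corollary~\ref{cor:range} shows that the conjecture cannot be repaired by taking $\omega$ general in a component of $\R^p$.
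\end{remark}

\subsection{A singular component}
In Theorem~\ref{thm:twenty} some of the weights are zero. In our last example none are. The example also shows that, in Theorem~\ref{thm:main}, being a component of $\R^p$ is no substitute for being cyclic.

Let $[x:y:s:t:v]$ be coordinates on $\P^4$, and put
\[
Q_1=s^2-x^2,\qquad Q_2=s^2-y^2,\qquad Q_3=t^2-y^2,\qquad Q_4=t^2-x^2 .
\]
Let $\A$ now be the projective arrangement of ten hyperplanes $Q_1Q_2Q_3Q_4(v-s)(v-t)=0$. Let $D$ be the space of forms $\d\log\Phi$, where
\[
\Phi=Q_1^{\la_1}Q_2^{\la_2}Q_3^{\la_3}Q_4^{\la_4}\Bigl(\frac{v-s}{v-t}\Bigr)^{\kappa},\qquad\la_1+\la_2+\la_3+\la_4=0 .
\]
The subspace $D_0$ given by $\kappa=0$ is the one attached to the cube in \cite[Example 4.12]{CDFV12}.

\begin{proposition}
The space $D$ is a rational singular subspace of rank three, and an irreducible component of $\R^3(\A)$. Its general member has nonzero weight on every hyperplane and has exactly one zero. Thus the critical locus has codimension four.
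\end{proposition}

\begin{proof}
We have $Q_1-Q_2+Q_3-Q_4=0$, and the map $[Q_1:Q_2:Q_3]$ to $\P^2$ is dominant. So $D_0$ is the pullback of the space $A^1$ of four lines in general position. It is therefore cyclic of rank two, and $D$ has dimension four and rank three.

For general weights, $\partial_v\Phi=0$ forces $s=t$. Then $\partial_x\Phi=\partial_y\Phi=0$ forces $x=y=0$. The two remaining equations both read $2(\la_1+\la_2)/s=\kappa/(v-s)$. So there is one critical point.

Let $\B$ be the arrangement $Q_1Q_2Q_3Q_4(s-t)=0$ in $\P^3$. We claim that $D_0$ is a component of $\R^2(\B)$. At each of the eight points $[\pm1:\pm1:\pm1:1]$ the functions $Q_1,Q_2,Q_3$ are local coordinates. So a general level curve of $[Q_1:Q_2:Q_3]$ passes through the point in a general direction. A form in $D_0^\sat\subseteq A^1(\B)$ pulls back to zero on these curves, so its weights sum to zero at each of the eight points. The indicator functions of the nine planes on these points are
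\[
\tfrac12(1\pm sx),\quad\tfrac12(1\pm sy),\quad\tfrac12(1\pm ty),\quad\tfrac12(1\pm tx),\quad\tfrac12(1+st).
\]
By independence of characters, the linear relations among them are exactly the weight vectors in $D_0$. So $D_0$ is saturated.

In the chart $s-t=2$, the arrangement $\B$ consists of the four pairs of parallel planes $s=u$ and $t=u$, for $u=x,y,-x,-y$. Record a choice of one plane from each pair, in this order, by a word in the letters $a$ (for $s$) and $b$ (for $t$). The words giving four concurrent planes are
\[
aaaa,\quad bbbb,\quad aabb,\quad baab,\quad bbaa,\quad abba .
\]
Let $\omega_0\in D_0$ be general, and let $R\in I^3$ satisfy $\omega_0R=0$. By \eqref{eq:coefficient}, the first two words have coefficient zero in $R$. The vanishing of the monomial $aaab$ in $\omega_0R$ makes the coefficients of $aabb$ and $baab$ determine one another. The rotations of $aaab$ link the other words in the same way. So $\dim H^2(A(\B),\omega_0)\le1$ by Lemma~\ref{lem:parallel}.\footnote{By deletion--restriction the same bound holds for the eight planes of the cube. The dimension is therefore one there too, rather than two as stated in \cite[Example 4.12]{CDFV12}.} Corollary~\ref{cor:component} now proves the claim.

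Let $\A'$ be obtained from $\A$ by adding $H=\{s=t\}$. In the chart $s-t=2$, the coordinate $w=v-s$ identifies its complement with the product of the complement of $\B$ and $\C-\{0,-2\}$. Write $\mu\in A^1(\A')$ accordingly as $\mu_0+\mu_1$. If $\mu_1\ne0$, the K\"unneth formula gives
\begin{equation}\label{eq:kunneth}
H^3(A(\A'),\mu)\cong H^2(A(\B),\mu_0).
\end{equation}
For general $\mu\in D$, Theorem~\ref{thm:main} shows that this group is spanned by the class of $\psi\we\d\log w$, where $\psi$ is a product of two elements of $D_0$. The restriction of $D_0$ to $H$ is spanned by $\d\log(Q_1/Q_2)$, so $\psi|_H=0$. Hence $\psi\we\d\log w$ has no residue along $H$, and it lies in $A(\A)$. This shows that $D\subseteq\R^3(\A)$.

Finally, let $W\supseteq D$ be a component of $\R^3(\A)$. For $\mu\in W$ there is an exact sequence
\[
H^1(A((\A')^H),\mu)\to H^3(A(\A),\mu)\to H^3(A(\A'),\mu).
\]
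The complement of $(\A')^H$ is the product of $\C^*$ and the complement of four general lines. A general $\mu\in D$ restricts to a nonzero form on the second factor. So the first group vanishes for such $\mu$, and hence for general $\mu\in W$. By \eqref{eq:kunneth}, the projection $\mu\mapsto\mu_0$ sends $W$ into $\R^2(\B)$. Its image contains $D_0$, so it equals $D_0$. The forms in $W$ and in $D_0$ have no pole along $H$, so neither does $\mu_1$. Thus $\mu_1$ is a multiple of $\d\log((v-s)/(v-t))$, and $W=D$.
\end{proof}

We do not know whether the same failure can occur for $p=2$ with all weights nonzero.

\end{document}
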